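# Exact dynamical backaction in room-temperature polariton optomechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the dynamical backaction on the collective vibrations of a large molecular ensemble in a microcavity, without expanding in the Huang–Rhys factor or in the pump. A force on the vibration is equivalent to a phase modulation of the light. This fixes the vibrational response in terms of the optical response of one molecule. In the resolved-sideband limit we obtain it in closed form, including dark excitons and saturation. Three predictions of linearized polariton optomechanics change. At low excitation density the response diverges at a cooperativity set by relaxation rates alone, 0.006 for typical parameters, instead of 1. At the tuning of lowest threshold, the condensing vibration has a negative effective mass, given by a sum rule. A resonant vibrational seed increases the damping of unpumped polaritons instead of reducing it. We also find the vibrational condensate fraction above threshold.

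## I. Introduction

Raman-active molecules in an optical resonator form an optomechanical system whose mechanical mode is close to its ground state at room temperature [1,2]. Shishkov, Andrianov and Zasedatelev extended this idea to large ensembles with strong exciton–photon and exciton–vibration coupling [3]. They derived the backaction of exciton-polaritons on delocalized "bright" vibrations, found that these vibrations acquire an effective mass, and proposed to control polariton condensates with a vibrational seed. Their Hamiltonian underlies proposals for vibrational condensation [4] and for entangled polariton pairs [5].

The vibrational susceptibility of Ref. [3] rests on three approximations. The Franck–Condon displacement operator is expanded to first order, although the Huang–Rhys factor is $\Lambda^2=1$. The excitons are treated as bosons. The dark excitons are dropped. Dark excitons do appear in the rate equations of Refs. [3,4], but those equations describe occupations and give no response function.

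Other approaches remove some of these restrictions. Large-ensemble theories with the full vibrational ladder describe lasing under incoherent pumping [6,7]. Pump–probe spectra have been treated order by order in the fields [8], and pulsed vibrational excitation has been studied numerically [9]. Strongly driven resonant Raman scattering has been analyzed for a single molecule [10]. To our knowledge, none of these works gives the collective backaction at arbitrary vibronic coupling and pump.

In this work, we remove all three approximations. We use an equivalence between mechanical motion and phase modulation, which is familiar from the calibration of optomechanical cavities [11].

Section II introduces the model and establishes this equivalence. Section III derives the exact response and evaluates it for a weak pump and for resolved sidebands. Section IV gives the consequences for the threshold, the vibrational condensate and vibrational control.

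## II. Theoretical framework

We take the microscopic Hamiltonian of Ref. [3] in the dressed basis, with $\hbar=1$:

$$
\hat H=\sum_{\bf k}\omega_{\bf k}\hat a_{\bf k}^\dagger\hat a_{\bf k}+\sum_{j=1}^N\left(\omega_e\hat S_j^\dagger\hat S_j+\omega_v\hat B_j^\dagger\hat B_j\right)+\frac{\Omega_R}{\sqrt N}\sum_{j,\bf k}\left(\hat\sigma_j^\dagger\hat a_{\bf k}e^{i{\bf k}\cdot{\bf r}_j}+{\rm h.c.}\right),\tag{1}
$$

$$
\hat\sigma_j=\hat S_j\exp[-\Lambda(\hat B_j^\dagger-\hat B_j)].\tag{2}
$$

Here $\hat S_j$ is the two-level lowering operator of the dressed exciton, and $\hat B_j$ annihilates a dressed vibration. The cavity dispersion is $\omega_{\bf k}=\omega_{\bf 0}+k^2/2m_{\rm Cav}$. The molecules are uniformly distributed and equally coupled. We do not expand the exponential in Eq. (2).

Relaxation is of Lindblad form. The molecular terms are those of Appendix B of Ref. [3]. The numerical values below are from Table II of that work, where also $\omega_v=200$ meV and $\Omega_R=50$ meV.

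| Process | Jump operator | Rate | Value |
|---|---|---|---|
| Cavity loss | $\hat a_{\bf k}$ | $\kappa$ | 2.5 meV |
| Exciton decay | $\hat S_j$ | $\gamma_e$ | 0.01 meV |
| Exciton dephasing | $\hat S_j^\dagger\hat S_j$ | $\Gamma$ | 10 meV |
| Vibrational relaxation | $\hat B_j$, $\hat B_j^\dagger$ | $\gamma_v(\bar n+1)$, $\gamma_v\bar n$ | $\gamma_v=2$ meV |

We write $\Gamma_2=(\Gamma+\gamma_e)/2$ and $\Gamma_3=\Gamma_2+\gamma_v/2$. As in the backaction calculation of Ref. [3], polariton thermalization and pure vibrational dephasing are not included.

We let $N\to\infty$ at fixed $\Omega_R$ and a fixed set of cavity modes. Each molecule then moves in a self-consistent classical field $E({\bf r},t)$. This reduction is proved for finite-level emitters [12] and is standard for Hamiltonian (1) [6–9]. The word "exact" below refers to this limit. With a test force $f({\bf r},t)$ on the vibration,

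$$
\hat H_{\rm mol}=\omega_e\hat S^\dagger\hat S+\omega_v\hat B^\dagger\hat B+\left(E\hat\sigma^\dagger+f\hat B^\dagger+{\rm h.c.}\right),\tag{3}
$$

$$
E=E_{\rm ext}+\Omega_R^2\,GP,\qquad P=\langle\hat\sigma\rangle.\tag{4}
$$

The field $E_{\rm ext}$ is supplied by the laser. The propagator is $G({\bf k},\omega)=(\omega-\omega_{\bf k}+i\kappa/2)^{-1}$ for the cavity modes and zero at other wave vectors. A cavity mode with amplitude $E_{\bf k}$ contains $N|E_{\bf k}|^2/\Omega_R^2$ photons. The molecular density matrix contains all dark populations.

The force can be removed exactly. Let $\beta$ be the amplitude that it would produce in an uncoupled vibration,

$$
\beta=\chi_vf,\qquad \chi_v=(i\partial_t-\omega_v+i\gamma_v/2)^{-1},\tag{5}
$$

and displace $\hat B\to\hat B+\beta$. The vibrational dissipators gain the term $\tfrac12\gamma_v[\beta^*\hat B-\beta\hat B^\dagger,\hat\rho]$, for any $\bar n$. The total coefficient of $\hat B^\dagger$ in the Hamiltonian becomes $(\omega_v-i\gamma_v/2)\beta+f-i\partial_t\beta$, which vanishes. By Eq. (2), the only other change is $\hat\sigma\to e^{\vartheta}\hat\sigma$, where $\vartheta=\Lambda(\beta-\beta^*)$ is imaginary.

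The forced molecule therefore behaves as an unforced one in a phase-modulated field:

$$
\tilde E=e^{-\vartheta}E,\qquad P=e^{\vartheta}\tilde P.\tag{6}
$$

Here $\tilde P$ is the polarization of the unforced molecule in the field $\tilde E$. Equation (6) holds at any amplitude. Since $[\hat B,\hat\sigma]=-\Lambda\hat\sigma$ and $[\hat B,\hat\sigma^\dagger]=\Lambda\hat\sigma^\dagger$, we also have

$$
\langle\hat B\rangle=\beta+\Lambda\chi_v\left(\tilde E\tilde P^*-\tilde E^*\tilde P\right).\tag{7}
$$

The bracket is $i$ times the net photon absorption rate.

We will need the linear susceptibility of an unpumped molecule, $\chi(\omega)=-i\int_0^\infty e^{i\omega t}\langle\hat\sigma(t)\hat\sigma^\dagger\rangle\,dt$. The vibration is Gaussian, so

$$
\langle\hat\sigma(t)\hat\sigma^\dagger\rangle=e^{-(i\omega_e+\Gamma_2)t}\exp\Big\{\Lambda^2e^{-\gamma_vt/2}\big[(\bar n+1)e^{-i\omega_vt}+\bar ne^{i\omega_vt}\big]-\Lambda^2(2\bar n+1)\Big\}.
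$$

Expanding the exponential gives the Franck–Condon series

$$
\chi(\omega)=\sum_{m,n\ge0}\frac{e^{-\Lambda^2(2\bar n+1)}\Lambda^{2(m+n)}(\bar n+1)^m\bar n^n/(m!\,n!)}{\omega-\omega_e-(m-n)\omega_v+i[\Gamma_2+(m+n)\gamma_v/2]}.\tag{8}
$$

## III. Coherent optomechanics

Consider any solution $(E,P)$ of Eqs. (3) and (4) with $f=0$. It may be stationary or pulsed, and it may contain a condensate. Let $X$ be the optical response kernel of one molecule in this field,

$$
(\delta\tilde P,\delta\tilde P^*)^T=X\,(\delta\tilde E,\delta\tilde E^*)^T .
$$

Define $v=(E,-E^*)^T$, $u=(P,-P^*)^T$ and ${\bf G}={\rm diag}(G,G^*)$. Write ${\bf e}=(\delta E,\delta E^*)^T$, and define $\tilde{\bf e}$ and ${\bf p}$ in the same way from $\tilde E$ and $P$. To first order in $f$, Eqs. (4) and (6) read

$$
{\bf e}=\Omega_R^2{\bf G}{\bf p},\qquad \tilde{\bf e}={\bf e}-v\vartheta,\qquad {\bf p}=X\tilde{\bf e}+u\vartheta.\tag{9}
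$$

Hence $(1-\Omega_R^2{\bf G}X)\tilde{\bf e}=-(v-\Omega_R^2{\bf G}u)\vartheta$. The variation of the bracket in Eq. (7) is $(u^\dagger-v^\dagger X)\tilde{\bf e}$. Combining the two gives our main result:

$$
\boxed{\begin{aligned}\delta\langle\hat B\rangle&=\beta+\chi_vT(\beta-\beta^*),\\ T&=\Lambda^2\,(v^\dagger X-u^\dagger)\,(1-\Omega_R^2{\bf G}X)^{-1}(v-\Omega_R^2{\bf G}u).\end{aligned}}\tag{10}
$$

It holds for all $\Lambda$, $\Omega_R$, temperatures, relaxation rates and field strengths. The molecule enters $T$ only through its polarization and its optical response.

Now take a single pump wave, $E=E_pe^{i({\bf k}_{\rm ex}\cdot{\bf r}-\omega_pt)}$, and a force proportional to $e^{i({\bf q}\cdot{\bf r}-\omega t)}$. In the frame of the pump, $X$ is the $2\times2$ pump–probe matrix [13]. Its first index refers to the anti-Stokes sideband $({\bf k}_{\rm ex}+{\bf q},\omega_p+\omega)$. Its second refers to the conjugate of the Stokes sideband $({\bf k}_{\rm ex}-{\bf q},\omega_p-\omega)$. The susceptibility of the bright vibration is

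$$
\chi_{\rm eff}=\chi_v+\chi_v^2T,\qquad\chi_{\rm eff}^{-1}\equiv\chi_v^{-1}+\Sigma_{\rm Vib},\tag{11}
$$

where the self-energy has the sign convention of Ref. [3].

*Weak pump.* Put $\chi_\pm=\chi(\omega_p\pm\omega)$ and $\chi_p=\chi(\omega_p)$. To leading order, $X={\rm diag}(\chi_+,\chi_-^*)$ and $P=\chi_pE$. Equation (10) gives

$$
\Sigma_{\rm Vib}=-\Lambda^2|E_p|^2(\mathcal S_++\mathcal S_-^*)+O(|E_p|^4),\tag{12}
$$

$$
\mathcal S_\pm=(\chi_\pm-\chi_p^*)\left[1+\frac{\Omega_R^2(\chi_\pm-\chi_p)}{\omega_p\pm\omega-\omega_{{\bf k}_{\rm ex}\pm{\bf q}}+i\kappa/2-\Omega_R^2\chi_\pm}\right].\tag{13}
$$

The first-order backaction is thus determined by the linear spectrum (8), at any $\Lambda$ and any sideband resolution. The difference $\chi_\pm-\chi_p$ is the Raman amplitude of transform theory [14]. The term 1 in the bracket is a local backaction, which acts at every wave vector and is absent from Ref. [3].

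To recover the self-energy of Ref. [3], replace $\chi$ by the single line $(\omega-\omega_e)^{-1}$ in the numerators, and keep only the lower-polariton pole. Let $\varphi_{\bf k}$ be the Hopfield angle and $n_{\rm ex}$ the number of pumped polaritons. On that branch $\Omega_R\chi=-\tan\varphi_{\bf k}$, the residue is $\cos^2\varphi_{\bf k}$, and $|E_p|^2=\Omega_R^2n_{\rm ex}\cos^2\varphi_{{\bf k}_{\rm ex}}/N$. The two terms of Eq. (12) then reduce to the two terms of that work, with $|g|^2=\Lambda^2\Omega_R^2\sin^2(\varphi_{\bf k}-\varphi_{{\bf k}_{\rm ex}})/N$.

*Resolved sidebands, arbitrary pump.* We next take the resonant blue-detuned configuration of Ref. [3]. The pump is at $\omega_p=\omega_e$. The cavity modes ${\bf k}={\bf k}_{\rm ex}-{\bf q}$ lie near the first Stokes line, and no mode is resonant with any other sideband. We set $\bar n=0$; its room-temperature value is about $3\times10^{-4}$. We let $\omega_v\to\infty$ at fixed

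$$
\nu=\omega-\omega_v,\qquad\delta_{\bf k}=\omega_{\bf k}+\omega_v-\omega_p .
$$

Define

$$
A=e^{-\Lambda^2/2}|E_p|,\qquad K=\Lambda^2e^{-\Lambda^2}\Omega_R^2,\qquad\eta=1-\Lambda^2 .
$$

The stationary exciton population $p$ and coherence $s=|\langle\hat S\rangle|$ are

$$
p=\frac{2A^2}{\gamma_e\Gamma_2+4A^2},\qquad s=\frac{A(1-2p)}{\Gamma_2}=\frac{\gamma_ep}{2A}.\tag{14}
$$

Introduce the abbreviations

$$
w=\frac{\gamma_v}{2}-i\nu,\quad x=w+\gamma_e,\quad y=w+\Gamma_2,\quad z_{\bf k}=\frac\kappa2-i(\nu+\delta_{\bf k}),\quad\zeta=\frac{A^2}{y},
$$

$$
h=(1+\eta^2)w+\tfrac12\Lambda^4\gamma_e,\qquad\mathcal D=wx+2\zeta h+\zeta^2(1-\eta^2)^2 .
$$

Appendix A shows that the response closes on four matrix elements, for every $\Lambda$ and $A$. The result is

$$
\chi_{\rm eff}=-i\,\frac{x+\zeta(1+\eta)^2}{\mathcal D}\left[1+\frac{K\mathcal A\,(s-\Lambda^2Ap/y)}{z_{\bf k}-K\mathcal G}\right],\tag{15}
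$$

$$
\mathcal G=\frac{p}{y\mathcal D}\left[x\left(w+\frac{\gamma_e}{2}\right)+\zeta h\right],\tag{16}
$$

$$
\mathcal A=\frac sy+\frac{A}{y\mathcal D}\left\{x+\zeta(1-\eta^2)-(1+\eta)\left[p+(1+\eta)\frac{As}{y}\right](w+\Lambda^4\zeta)\right\}.\tag{17}
$$

The prefactor in Eq. (15) is the local response. The second term in the bracket is the collective backaction, and $2K\,{\rm Re}\,\mathcal G$ is the Stokes gain. For $\Lambda^2=1$, Eq. (16) reduces to $\mathcal G=p(w+\gamma_e/2)/(yw+A^2)$, which displays both saturation and Autler–Townes splitting.

## IV. Results and discussion

The numbers in this section come from the resolved-sideband formulas. For the parameters of Sec. II, the neglected terms are governed by $\Omega_R^2/\omega_v^2\approx0.06$ and $\Omega_R^2\Gamma/(\omega_v^2\kappa)=0.25$. The numbers are therefore leading-order values.

### A. Polariton condensation

The low-density limit is $A\to0$ at fixed $KA^2$. Each molecule is then weakly excited, but the collective gain is finite. In this limit $s=A/\Gamma_2$ and $\mathcal A=s/w$, and

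$$
\mathcal G=\frac{s^2}{w}+\frac{p_D}{y},\qquad p_D\equiv p-s^2=\frac{\Gamma}{\gamma_e}s^2 .\tag{18}
$$

The first term is Raman gain. The second is gain from the dark-exciton population $p_D$. This separation is familiar from three-level lasers [15]. Equation (15) becomes

$$
\Sigma_{\rm Vib}=\frac{Ks^2}{\nu+\delta_{\bf k}+i\kappa/2-iKp_D/(\Gamma_3-i\nu)}.\tag{19}
$$

The numerator is the quantity $|g|^2n_{\rm ex}$ of Ref. [3], multiplied by $e^{-\Lambda^2}$. That factor can be absorbed by reading $\Omega_R$ as the coupling of the zero-phonon line. The last term in the denominator cannot be absorbed, and it is enhanced by $\Gamma/\gamma_e=10^3$.

Define the optomechanical cooperativity $C=4KA^2/(\kappa\gamma_v\Gamma_2^2)$, which is proportional to the pump intensity. Both terms of ${\rm Re}\,\mathcal G$ peak at $\nu=0$. At $\nu=\delta_{\bf k}=0$ we have $2K\mathcal G/\kappa=C/C_{\rm th}$, and

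$$
\frac{\chi_{\rm eff}}{\chi_v}=1+\frac{C}{1-C/C_{\rm th}},\qquad C_{\rm th}=\frac{\gamma_e(\Gamma+\gamma_e+\gamma_v)}{(\Gamma+\gamma_e)(\gamma_v+\gamma_e)}.\tag{20}
$$

The self-energy of Ref. [3] gives the same expression with $C_{\rm th}=1$, which is correct only for $\Gamma=0$. For the parameters of Sec. II, $C_{\rm th}=0.0060$. The vibrational response therefore diverges at a pump about 170 times weaker. The divergence is the polariton condensation threshold, which is driven mainly by dark excitons. At that point $p\approx0.008$, consistent with the low-density limit.

### B. Vibrational condensation

Reference [4] identifies the vibrational condensate with the lowest state of the dispersion induced by backaction. We now show that the opposite holds at the tuning of lowest threshold.

The argument needs neither resolved sidebands nor low density. We assume a single pump wave and no cavity mode at the anti-Stokes wave vector. We also assume that the pumped molecule relaxes exponentially to its stationary state. Then $X_{22}(\omega)$ is analytic in the closed upper half-plane and vanishes at infinity. By Eq. (10), the collective modes satisfy

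$$
\omega+\Omega_R^2X_{22}(\omega)=\omega_p-\omega_{\bf k}-i\kappa/2 .\tag{21}
$$

Define the gain $g(\omega)=-2\Omega_R^2\,{\rm Im}X_{22}(\omega)$. The imaginary part of Eq. (21) is $g(\omega)=\kappa+2\,{\rm Im}\,\omega$. Since $g$ is harmonic, the maximum principle excludes an instability until the maximum of $g$ on the real axis reaches $\kappa$.

Let this happen at $\omega_*$, and tune the cavity so that ${\bf k}={\bf 0}$ solves Eq. (21) there. No tuning has a lower threshold. At the maximum, ${\rm Im}X_{22}'(\omega_*)=0$. The Cauchy–Riemann equations and the Poisson formula give

$$
-2\Omega_R^2X_{22}'(\omega_*)=\frac{\partial g}{\partial\,{\rm Im}\,\omega}\bigg|_{\omega_*}=\frac1\pi\int_{-\infty}^{\infty}\frac{g(\omega)-\kappa}{(\omega-\omega_*)^2}\,d\omega .
$$

Differentiating Eq. (21) gives $d\omega/d\omega_{\bf k}=-[1+\Omega_R^2X_{22}'(\omega_*)]^{-1}$. Writing the critical branch as $\omega\approx\omega_*+k^2/2m_{\rm Vib}$, we obtain the sum rule

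$$
\boxed{\frac{m_{\rm Vib}}{m_{\rm Cav}}=-1-\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\kappa-g(\omega)}{(\omega-\omega_*)^2}\,d\omega<-1 .}\tag{22}
$$

The inequality is strict because $g\le\kappa$ everywhere and $g\to0$ at infinity.

The condensing vibration therefore sits at the top of its dispersion, for every $\Lambda$ and temperature. Its frequency is the pump frequency minus the Stokes frequency, and the latter is pulled upward as $k$ grows. The positive masses found in Ref. [3] occur away from resonance and do not contradict Eq. (22).

In the resolved-sideband, low-density limit we can follow the condensate to any $C>C_{\rm th}$ (Appendix B). Let $\Phi$ be the fraction of all vibrational quanta that occupy the bright mode. For $\delta_{\bf 0}=0$ there is exactly one stationary condensate at ${\bf k}={\bf 0}$, up to its phase. It obeys

$$
\frac{\Phi}{(1-\Phi)^2}=\frac{C}{(1-C_{\rm th})^2},\qquad\frac{n_{\rm Pol}}{N}=\frac{\gamma_v\Gamma_2}{2K}\,\frac{\Phi-C_{\rm th}}{1-\Phi}.\tag{23}
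$$

Just above threshold $\Phi=C_{\rm th}$, so more than 99% of the generated vibrations are dark. Half of them are condensed at $C=2(1-C_{\rm th})^2$, about 330 times the threshold pump. The scale $C\sim1$, where linearized theory places the instability, is thus the crossover to a mostly coherent vibrational state.

Every plane-wave condensate satisfies

$$
\nu=-\delta_{\bf k}\left[1+\frac{\kappa\Phi}{\gamma_v}+\frac{\kappa(1-\Phi)}{2\Gamma_3}\right]^{-1}.\tag{24}
$$

For $\delta_{\bf 0}=0$, the condensate at ${\bf k}={\bf 0}$ therefore has the highest vibrational frequency among these solutions. Its mass ratio $m_{\rm Vib}/m_{\rm Cav}$ is minus the bracket in Eq. (24). It goes from $-1.21$ at threshold, in agreement with Eq. (22), to $-2.25$ as $\Phi\to1$.

### C. Vibrational control over polariton BEC

Consider first a vibrational seed without an optical pump. Take $\beta=\sqrt{n_{\rm seed}/N}\,e^{i\xi}$, with $\xi={\bf q}\cdot{\bf r}-\omega_dt$. Then $\vartheta=i\mu\sin\xi$, where $\mu=2\Lambda\sqrt{n_{\rm seed}/N}$. Write a weak optical mode as $E=\sum_me_m\,e^{i({\bf k}\cdot{\bf r}-\omega t)+im\xi}$.

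Equation (6) produces the usual Bessel sidebands, $\tilde E_l=\sum_mJ_{m-l}(\mu)e_m$. For each cavity mode ${\bf k}+m{\bf q}$, Eq. (4) gives

$$
\left(\omega+m\omega_d-\omega_{{\bf k}+m{\bf q}}+\frac{i\kappa}{2}\right)e_m=\Omega_R^2\sum_lJ_{m-l}(\mu)\,\chi(\omega+l\omega_d)\,\tilde E_l .\tag{25}
$$

This is exact in the seed amplitude. Multiply by $e_m^*$, sum over $m$, and take the imaginary part:

$$
\left({\rm Im}\,\omega+\frac\kappa2\right)\sum_m|e_m|^2=\Omega_R^2\sum_l|\tilde E_l|^2\,{\rm Im}\,\chi(\omega+l\omega_d).
$$

By Eq. (8), ${\rm Im}\,\chi<0$ whenever ${\rm Im}\,\omega>-\Gamma_2$. Every mode therefore decays at a rate

$$
-2\,{\rm Im}\,\omega\ \ge\ \min(\kappa,\ \Gamma+\gamma_e),\tag{26}
$$

whatever the amplitude, frequency and wave vector of the seed.

Suppose that only $m=0$ is a cavity mode and that $\omega+\omega_d$ lies on the zero-phonon line. At $\bar n=0$, and to first order in $n_{\rm seed}$, the resonant term $l=1$ adds a damping $2Kn_{\rm seed}/(N\Gamma_2)$. The polariton self-energy of Ref. [3] gives a term of this form with the opposite sign, and so predicts a reduction of order $\kappa$. Equation (26) excludes this. The seed converts polaritons into dephasing excitons and supplies no gain.

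With the pump present, a phase-matched seed does inject polaritons. In the low-density limit, at $\nu=\delta_{\bf k}=0$ and $C<C_{\rm th}$, Eq. (A5) gives their coherent number:

$$
\frac{n_{\rm Pol}}{n_{\rm seed}}=\frac{\gamma_v}{\kappa}\,\frac{C}{(1-C/C_{\rm th})^2}.\tag{27}
$$

This ratio does not depend on $N$, and it exceeds one within about 7% of threshold. By comparison, changing the damping by $\kappa$ requires a seed of about $10^{-2}N$ quanta.

## V. Conclusion

We have expressed the backaction on collective molecular vibrations exactly through the optical response of one molecule, Eq. (10). At first order in the pump, it depends only on the linear spectrum. For resolved sidebands, it is a rational function at any Huang–Rhys factor and pump strength. The linearized theory of Ref. [3] is recovered as an approximation to the first of these results.

The exact response changes the instability threshold, fixes the sign of the mass of the condensing vibration, and reverses the sign of the seed-induced damping. It also leads to a one-parameter law for the vibrational condensate fraction.

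Equations (23) and (24) describe stationary solutions, and we have not established their stability. Polariton thermalization and pure vibrational dephasing lie outside our model. The latter is not invariant under the displacement used in Eq. (6).

## Appendix A: Response in the resolved-sideband limit

Pass to the frame rotating at $\omega_p$ for the exciton and at $\omega_v$ for the vibration. The dissipators are unchanged. As $\omega_v\to\infty$, terms oscillating at multiples of $\omega_v$ average out. With $E_S$ the Stokes amplitude, the remaining Hamiltonian is

$$
\hat H=\sum_n\Big(E_pD_{nn}|e,n\rangle\langle g,n|+E_SD_{n,n+1}|e,n\rangle\langle g,n+1|\Big)+f\hat B^\dagger+{\rm h.c.},\tag{A1}
$$

where $D_{mn}=\langle m|e^{\Lambda(\hat B^\dagger-\hat B)}|n\rangle$. We take $E_p$ real and absorb the spatial phases in the basis states. The required elements are $D_{00}=e^{-\Lambda^2/2}$, $D_{01}=-\Lambda D_{00}$ and $D_{11}=\eta D_{00}$.

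Put $\psi=D_{01}E_S$. In both appendices, only the coherence $c=\rho_{e0,g1}$ contributes to the Stokes polarization at the order retained. Equation (4) then reads

$$
\dot\psi=-(\kappa/2+i\delta_{\bf k})\psi-iKc .\tag{A2}
$$

With the pump alone, the vibration stays in its vacuum. The two-level Bloch equations give Eq. (14), with $\rho_{e0,g0}=-is$.

Now add a force $fe^{-i\nu t}$ and a field $\psi^*=Ve^{-i\nu t}$. At first order they create only the electronic $2\times2$ block $R=\langle1|\delta\hat\rho|0\rangle$ and its adjoint. Higher vibrational blocks have no source, so no truncation is involved. The pump acts on $R$ with amplitude $\eta A$ from the left and $A$ from the right. Writing $R_{ge}=ia$, $R_{eg}=ib$ and $\phi=-if$, we have

$$
\begin{aligned}
wR_{gg}&=A(\eta b-a)+\gamma_eR_{ee}+(1-p)\phi-sV,\\
ya&=A(R_{gg}-\eta R_{ee})+s\phi-pV,\\
yb&=A(R_{ee}-\eta R_{gg})-s\phi,\\
xR_{ee}&=A(\eta a-b)+p\phi .
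\end{aligned}\tag{A3}
$$

Eliminating $a$ and $b$ leaves

$$
\begin{aligned}
[w+\zeta(1+\eta^2)]R_{gg}-(2\eta\zeta+\gamma_e)R_{ee}&=U-I,\\
[x+\zeta(1+\eta^2)]R_{ee}-2\eta\zeta R_{gg}&=I,
\end{aligned}
$$

where

$$
U=\phi-\left(s-\frac{\Lambda^2Ap}{y}\right)V,\qquad I=\left[p+(1+\eta)\frac{As}{y}\right]\phi-\frac{\eta Ap}{y}V .
$$

The determinant of this system is $\mathcal D$. Cramer's rule gives

$$
\begin{aligned}
\mathcal D\,(R_{gg}+R_{ee})&=[x+\zeta(1+\eta)^2]\,U,\\
\mathcal D\,(R_{gg}-\eta R_{ee})&=[x+\zeta(1-\eta^2)]\,U-(1+\eta)(w+\Lambda^4\zeta)\,I .
\end{aligned}\tag{A4}
$$

Insert the second line into the second line of Eq. (A3), and use $2As=\gamma_ep$. This gives $a=\mathcal A\phi-\mathcal GV$, with $\mathcal G$ and $\mathcal A$ as in Eqs. (16) and (17). The conjugate of Eq. (A2) is $z_{\bf k}V=-Ka$, so

$$
V=-\frac{K\mathcal A\,\phi}{z_{\bf k}-K\mathcal G}.\tag{A5}
$$

Since $\delta\langle\hat B\rangle=R_{gg}+R_{ee}$, the first line of Eq. (A4) yields Eq. (15). Equation (27) follows from Eq. (A5) with $n_{\rm Pol}=N|V|^2/K$ and $n_{\rm seed}=N|\phi/w|^2$.

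## Appendix B: Condensate at low density

Set $f=0$, and let $A\to0$ at fixed $KA^2$ and fixed $\psi$. Let $\ell$ be the sum of the exciton and vibrational numbers of a molecule. The Stokes term in Eq. (A1) conserves $\ell$, relaxation cannot raise it, and the pump changes it by one. Density-matrix elements between sectors $\ell$ and $\ell'$ are therefore $O(A^{\ell+\ell'})$. Only $|g0\rangle$, $|e0\rangle$ and $|g1\rangle$ contribute to Eq. (A2) in the limit.

Define $S=\rho_{e0,g0}$ and $B=\rho_{g1,g0}$. The dark parts of the remaining elements are

$$
p_D=\rho_{e0,e0}-|S|^2,\qquad n_D=\rho_{g1,g1}-|B|^2,\qquad c_D=c-SB^* .
$$

To leading order, the master equation is

$$
\begin{aligned}
\dot S&=-\Gamma_2S-iA-i\psi B, &\dot B&=-\tfrac12\gamma_vB-i\psi^*S,\\
\dot p_D&=-\gamma_ep_D+\Gamma|S|^2-J, &\dot n_D&=-\gamma_vn_D+J,\\
\dot c_D&=-\Gamma_3c_D+i\psi\,d, &J&=i(\psi c_D^*-\psi^*c_D),
\end{aligned}\tag{B1}
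$$

where $d=p_D-n_D$.

Seek a plane wave with $\psi,c_D\propto e^{i\nu t}$ and $B\propto e^{-i\nu t}$. Then $B=-i\psi^*S/w$ and $c_D=i\psi d/y^*$. It follows that $J=Wd$, with $W=2\Gamma_3|\psi|^2/|y|^2$, and

$$
S=\frac{-iA}{\Gamma_2+|\psi|^2/w},\qquad d=\frac{\Gamma|S|^2}{\gamma_e+W(1+\gamma_e/\gamma_v)},\qquad n_D=\frac{Wd}{\gamma_v}.\tag{B2}
$$

For $\psi\ne0$, Eq. (A2) becomes

$$
z_{\bf k}=K\left(\frac{|S|^2}{w}+\frac dy\right).\tag{B3}
$$

The real part of Eq. (B3) is $\kappa|\psi|^2=K\gamma_v(|B|^2+n_D)$. The fraction $\Phi=|B|^2/(|B|^2+n_D)$ therefore satisfies

$$
\kappa\Phi=\frac{K\gamma_v|S|^2}{|w|^2},\qquad\kappa(1-\Phi)=\frac{2K\Gamma_3d}{|y|^2}.\tag{B4}
$$

The imaginary part is $-(\nu+\delta_{\bf k})=\nu K(|S|^2/|w|^2+d/|y|^2)$. Together with Eq. (B4), this is Eq. (24).

For $\delta_{\bf k}=0$, Eq. (24) forces $\nu=0$. Divide the two relations in Eq. (B4) and insert $d$ from Eq. (B2). Using $\gamma_v\Gamma+2\Gamma_3\gamma_e=2\Gamma_2(\gamma_v+\gamma_e)$, we find

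$$
\frac{1-C_{\rm th}}{1-\Phi}=1+\frac{2|\psi|^2}{\gamma_v\Gamma_2}=\frac{A}{\Gamma_2|S|}.\tag{B5}
$$

Squaring and using $\Phi=4K|S|^2/(\kappa\gamma_v)$ gives the first relation in Eq. (23). The second follows from $n_{\rm Pol}=N|\psi|^2/K$. The function $\Phi/(1-\Phi)^2$ is increasing on $(0,1)$. A solution with $|\psi|^2>0$ therefore exists exactly when $C>C_{\rm th}$, and it is unique.

Finally, the right-hand side of Eq. (B3) has a real part that is even in $\nu$ and has a negative derivative in $|\psi|^2$ at $\nu=0$. The imaginary part of Eq. (B3) has a nonzero derivative in $\nu$ there. The implicit function theorem continues the solution to small $\delta_{\bf k}$, which justifies reading the mass from Eq. (24).
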